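# Instantons on Fano Threefolds in Characteristic Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic two, we prove that every rank two instanton on a smooth quadric threefold, or on a del Pezzo threefold of degree at least four, is unobstructed. The moduli spaces of stable instantons on these threefolds are therefore smooth of the expected dimension in every charge. The same holds for a class of toric threefolds. A smooth cubic threefold carries at most one obstructed instanton, and a general cubic carries exactly one, of charge three. With this exception, all these stable instantons lift to characteristic zero.

## Introduction

Instanton bundles were extended from $\mathbf P^3$ to other Fano threefolds by Faenzi [F] and Kuznetsov [K]. A basic question about their moduli spaces is whether they are smooth. Over the complex numbers, generically smooth components of the expected dimension were constructed in [F] for threefolds of Picard number one, and in [M-M-P], [A-M] and [C-C-G-M] for the flag threefold, for $(\mathbf P^1)^3$ and for the blow-up of $\mathbf P^3$ at a point. The whole moduli space is understood in the lowest charges: see [O-S] for the quadric, [S] for the del Pezzo threefold of degree five and [B] for the cubic. On $\mathbf P^3$ in characteristic two, Rao [R] proved that all instantons are unobstructed. For the quadric and the del Pezzo threefolds of degree at most seven, we know of no earlier smoothness theorem covering all charges, in any characteristic.

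We settle the question in characteristic two for the Fano threefolds of index at least two whose fundamental divisor is very ample. On the quadric and on the del Pezzo threefolds of degree at least four, every instanton is unobstructed (Theorem 2.6). This is also true on a class of toric threefolds, for any polarization (Theorem 2.2).

The cubic is a borderline case. Among the instantons of all charges on a smooth cubic threefold, at most one is obstructed, and its charge is at most three (Theorem 2.8). On a general cubic this bundle exists, and it is an isolated singular point of the moduli space (Example 2.9).

We use two exact sequences from [R] to express the obstruction space through the Frobenius direct image of the structure sheaf. In general this direct image is not a sum of line bundles. We instead embed the dual of the obstruction space of an instanton $\mathcal E$ in $\operatorname{Hom}(M,\mathcal E)$, for one sheaf $M$ that does not depend on $\mathcal E$. We then bound the slopes of $M$ on a curve section.

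Section one fixes definitions and collects facts valid in every characteristic. Section two contains the main theorems. Section three treats lifting to characteristic zero.

## §1

Let $X$ be a smooth projective threefold over an algebraically closed field $k$, with canonical bundle $\omega=\mathcal O(K)$ and an ample divisor $H$. We always assume that $H^i(\mathcal O_X)=0$ for $i>0$ and that $K\cdot H^2<0$. The slope of a torsion-free sheaf is $\mu=c_1\cdot H^2/\operatorname{rank}$, and (semi)stability refers to this slope.

**1.1) Definition:** A rank two bundle $\mathcal E$ on $X$ is an *instanton* if

a) $\det\mathcal E\cong\omega$ and $H^1(\mathcal E)=0$;

b) $\mathcal E$ is semistable, and $H^0(\mathcal E\otimes A)=0$ for any line bundle $A$ with $A^2\cong\omega^{-1}$.

Stability implies (b), and is equivalent to it when $\operatorname{Pic}X=\mathbb ZH$. Since $\mu(\mathcal E)<0$, an instanton has $H^0(\mathcal E)=0$. Our normalization differs from the usual one by a twist. The usual instanton is $\mathcal E(2)$ on $\mathbf P^3$, and $\mathcal E(1)$ on the threefolds of (1.2). On the latter, the *charge* is $n=c_2(\mathcal E(1))\cdot H$.

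**1.2)** Let $Q\subset\mathbf P^4$ be a smooth quadric. For $3\le d\le 7$, let $V_d\subset \mathbf P^{d+1}$ be one of the following smooth threefolds of degree $d$:

- a cubic ($d=3$);
- an intersection of two quadrics ($d=4$);
- a linear section of the Grassmannian $G(2,5)$ ($d=5$);
- a hyperplane section of $\mathbf P^2\times\mathbf P^2$, or the Segre variety $(\mathbf P^1)^3$ ($d=6$);
- the blow-up of $\mathbf P^3$ at a point, as a linear section of $\mathbf P^3\times\mathbf P^2$ ($d=7$).

In each case $H$ is the hyperplane class. Together with $\mathbf P^3$, these are the Fano threefolds of index at least two with very ample fundamental divisor (see [Me]). The proofs use only the following standard properties.

a) $\omega_Q=\mathcal O(-3)$ and $\omega_{V_d}=\mathcal O(-2)$. In all cases $H^1(\mathcal O(t))=H^2(\mathcal O(t))=0$ for every $t$. A general curve section $C$ is a conic for $Q$, and an elliptic curve of degree $d$ for $V_d$.

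b) For $d\ge4$, $V_d$ is cut out scheme-theoretically by quadrics, and each of its points lies on a line. For $d=4,5$ the lines through a point are given by two conics in a plane and by three hyperplanes on $\mathbf P^1\times\mathbf P^2$, respectively. For $d=6,7$ the threefold is fibred in lines.

c) For $d=3,4$, $\operatorname{Pic}V_d=\mathbb ZH$, by the Grothendieck–Lefschetz theorem.

d) The Gauss map of $V_d$ is finite, since it pulls the Plücker bundle back to $\omega(4)=\mathcal O(2)$.

**1.3)** We call $\mathcal E$ *unobstructed* if $H^2(\mathcal End\,\mathcal E)=0$. Stable instantons form an open subscheme of the moduli scheme of stable sheaves [L]. At $\mathcal E$, this scheme has tangent space $H^1(\mathcal End\,\mathcal E)$ and dimension at least $h^1(\mathcal End\,\mathcal E)-h^2(\mathcal End\,\mathcal E)$. It is smooth there if $\mathcal E$ is unobstructed ([H-L], 4.5).

For stable $\mathcal E$ we have $h^0(\mathcal End\,\mathcal E)=1$ and $h^3(\mathcal End\,\mathcal E)=0$. Riemann–Roch then gives the expected dimension
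$$h^1(\mathcal End\,\mathcal E)-h^2(\mathcal End\,\mathcal E)=-\tfrac12K\cdot(4c_2(\mathcal E)-K^2)-3 .$$
This is $6n-6$ on $Q$ and $4n-3$ on $V_d$.

**1.4) Lemma:** *Let $\mathcal V$ be a bundle and $A$ a globally generated line bundle. If $H^1(\mathcal V)=0$ and $H^0(\mathcal V\otimes A)=0$, then $H^1(\mathcal V\otimes A^{-1})=0$. In particular, an instanton on $V_d$ has $H^1(\mathcal E(-j))=0$ for all $j\ge0$.*

**Proof:** Choose $N$ sections generating $A$. Their Koszul complex gives
$$0\to A^{-1}\to\mathcal O^N\to\mathcal Q\to0,\qquad \mathcal Q\subset A^{\oplus\binom N2}.$$
Thus $H^0(\mathcal V\otimes\mathcal Q)=0$, and the first claim follows. The second follows by induction on $j$, with $A=\mathcal O(1)$. ∎

**1.5)** For a sheaf $\mathcal G$, let $M_{\mathcal G}$ be the kernel of the evaluation map $H^0(\mathcal G)\otimes\mathcal O\to\mathcal G$. This construction respects direct sums, and $H^0(M_{\mathcal G})=0$.

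On an elliptic curve, Harder–Narasimhan filtrations split by Serre duality, so indecomposable bundles are semistable. The next fact is well known (compare [A]). We give a proof that works in all characteristics.

**Lemma:** *Let $W\not\cong\mathcal O$ be an indecomposable, globally generated bundle of rank $a$ on an elliptic curve. Then $\deg W=a+m$ with $m\ge1$, and $M_W$ is semistable of rank $m$ and degree $-(a+m)$.*

**Proof:** A globally generated bundle of degree zero is trivial, so $\deg W>0$. Semistability gives $H^1(W)=0$ and $h^0(W)=\deg W$. Hence $M_W$ has rank $m=\deg W-a$ and degree $-\deg W\ne0$, so $m\ge1$.

Since $H^0(M_W)=0$, duality and Riemann–Roch give $h^0(M_W^\vee)=\deg W$. Also $H^0(W^\vee)=0$. Therefore
$$0\to W^\vee\to H^0(W)^*\otimes\mathcal O\to M_W^\vee\to0$$
is the evaluation sequence of $M_W^\vee$. If $M_W^\vee=N_1\oplus N_2$ with both summands nonzero, then $W^\vee=M_{N_1}\oplus M_{N_2}$. One of the $M_{N_i}$ is then zero, so that $N_i$ is trivial. This contradicts $H^0(M_W)=0$. So $M_W$ is indecomposable, hence semistable. ∎

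## §2

In this section $k$ has characteristic two and $F$ is the absolute Frobenius. Put
$$\mathcal F=(F_*\mathcal O_X)^\vee\cong F_*(\omega^{-1}),$$
where the isomorphism is duality for the finite flat map $F$. This is a bundle of rank eight. Since $k$ is perfect, twisting scalars by Frobenius changes no dimensions, and we ignore such twists.

The two exact sequences in the next proof are those used by Rao on projective space ([R], Proposition 2.2).

**2.1) Proposition:** *If $\mathcal E$ is a rank two bundle with $\det\mathcal E\cong\omega$, then*
$$H^2(\mathcal End\,\mathcal E)^*\cong H^1(\mathcal E\otimes F_*\mathcal O_X)=\operatorname{Ext}^1(\mathcal F,\mathcal E).$$

**Proof:** We have exact sequences
$$0\to\mathcal O\to\mathcal End\,\mathcal E\to S^2\mathcal E\otimes\omega^{-1}\to0,\qquad 0\to F^*\mathcal E\to S^2\mathcal E\to\omega\to0 .$$
The maps in the second are $e\mapsto e^2$ and $ee'\mapsto e\wedge e'$. As $\mathcal O_X$ has no higher cohomology, we obtain $H^2(\mathcal End\,\mathcal E)\cong H^2(F^*\mathcal E\otimes\omega^{-1})$. The Serre dual of this space is $H^1(F^*\mathcal E^\vee\otimes\omega^2)=H^1(F^*\mathcal E)$. Now apply the projection formula. ∎

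**2.2) Theorem:** *Let $X$ be a smooth projective toric threefold, with any polarization. Suppose that the normal bundle $\mathcal O(a)\oplus\mathcal O(b)$ of every invariant curve satisfies*
$$\min(a,0)+\min(b,0)\ge-1 .$$
*Then every instanton on $X$ is unobstructed.*

This applies, for instance, to $\mathbf P^1\times S$ for any toric del Pezzo surface $S$, and to the blow-up of $\mathbf P^3$ along a point or a line.

**Proof:** Let $D_v$ be the invariant prime divisors, indexed by the primitive generators $v$ of the rays. Sorting characters by their class modulo two gives Thomsen's decomposition [T]:
$$F_*\mathcal O_X=\bigoplus_{u\bmod 2}\mathcal O(-A_u),\qquad A_u=-\sum_v\Big\lfloor\frac{\langle u,v\rangle}2\Big\rfloor D_v .$$
Note that $2A_u$ is linearly equivalent to the sum of those $D_v$ for which $\langle u,v\rangle$ is odd.

Let $\Gamma$ be an invariant curve. The two $D_v$ containing it have degrees $a$ and $b$ on it, and the others have non-negative degree. So $2A_u\cdot\Gamma\ge-1$, which forces $A_u\cdot\Gamma\ge0$. Thus $A_u$ is nef, and on a toric variety this makes it globally generated.

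The divisor $-K-2A_u$ is equivalent to the sum of the remaining $D_v$. If this sum is nonzero, then $\mu(\mathcal E(A_u))<0$. If it is zero, then $2A_u\sim-K$. In both cases (1.1b) gives $H^0(\mathcal E(A_u))=0$. By (1.4), $H^1(\mathcal E(-A_u))=0$ for all $u$, and (2.1) applies. ∎

We now turn to the threefolds of (1.2). Let $t_1,t_2,t_3$ be local coordinates at a point $p$, with maximal ideal $\mathfrak m$, and put $\mathfrak m^{[2]}=(t_1^2,t_2^2,t_3^2)$. After trivializing $\omega$, the fibre of $\mathcal F$ at $p$ is $\mathcal O_p/\mathfrak m^{[2]}$. It has the basis
$$1,\qquad t_i,\qquad t_it_j\ (i<j),\qquad t_1t_2t_3.$$
So $\mathcal F$ is globally generated at $p$ exactly when $H^0(\omega^{-1})$ maps onto this space. We take the $t_i$ to be ratios of linear forms. Quadrics then give the first seven basis elements.

**2.3) Lemma:** *On $Q$, and on $V_d$ for $d\ge4$, the bundle $\mathcal F$ is globally generated.*

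**Proof:** On $Q$ we have $\omega^{-1}=\mathcal O(3)$, and there is nothing more to prove. On $V_d$ we must obtain $t_1t_2t_3$ from a quadric.

For a quadric $G$ containing $V_d$, let $B_G$ be its polar bilinear form. By (1.2b), the four-dimensional affine tangent space $T_v$ at a point $v$ is the common kernel of the forms $B_G(v,\cdot)$. Suppose that every $B_G$ vanishes on $T_p\times T_p$. Take a line in $V_d$ through $p$. Each point $v$ of the line lies in $T_p$, so $T_p\subset T_v$, and hence $T_p=T_v$. This contradicts (1.2d).

So some $B_G$ is nonzero on $T_p$. Take $p=(1,0,\dots,0)$ and write $G=x_0\ell+q$, where $\ell$ and $q$ do not involve $x_0$. In $\mathcal O_p$ we have $\ell=q\in\mathfrak m^2$. The class of this element in $\mathfrak m^2/\mathfrak m^3$ is a quadratic form with nonzero polar form. It therefore contains a mixed monomial, say $c\,t_1t_2$ with $c\ne0$. Then $\ell t_3\equiv c\,t_1t_2t_3$ modulo $\mathfrak m^{[2]}$. ∎

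**2.4) Lemma:** *Let $X$ be $Q$ or $V_d$. Let $\mathcal G$ be a direct summand of $\mathcal F$ that is globally generated outside a closed set $Z$ of dimension at most one. Put $M=M_{\mathcal G}$, and let $\mathcal E$ be an instanton.*

*i) $\operatorname{Ext}^1(\mathcal G,\mathcal E)$ embeds in $\operatorname{Hom}(M,\mathcal E)$. The two are isomorphic if $Z$ is empty.*

*ii) For a general curve section $C$, the map $H^0(\mathcal G)\to H^0(\mathcal G|_C)$ is onto, and $M|_C$ is the direct sum of $M_{\mathcal G|_C}$ and a trivial bundle.*

*iii) Let $I$ be the image of a nonzero map $M\to\mathcal E$. For general $C$, $I|_C$ is a quotient bundle of $M|_C$ of slope $\mu(I)\le\mu(\mathcal E)$.*

**Proof:** Let $\mathcal G'$ and $\mathcal T$ be the image and cokernel of the evaluation map of $\mathcal G$. By duality, $\operatorname{Ext}^1(\mathcal T,\mathcal E)=H^2(\mathcal T\otimes\mathcal E)^*=0$. So $\operatorname{Ext}^1(\mathcal G,\mathcal E)$ embeds in $\operatorname{Ext}^1(\mathcal G',\mathcal E)$. The latter equals $\operatorname{Hom}(M,\mathcal E)$, because $H^0(\mathcal E)=H^1(\mathcal E)=0$. This proves (i).

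For $i=1,2$ and every $t$, we have $H^i(\mathcal F(t))=H^i(\omega^{-1}(2t))=0$. The same holds for $\mathcal G$, so the Koszul resolution of $\mathcal O_C$ gives the surjectivity in (ii). A general $C$ misses $Z$, so the evaluation sequence of $\mathcal G$ restricts to an exact sequence of bundles on $C$. The sections vanishing on $C$ give the trivial summand.

For (iii), the sheaf $I$ is torsion-free, hence locally free along a general $C$. The inequality is the semistability of $\mathcal E$. ∎

**2.5) Lemma:** *Let $X=V_d$, and suppose that $\mathcal F$ is globally generated outside a closed set of dimension at most one. Then $\mathcal F\cong\mathcal O\oplus\mathcal G$, where $\mathcal G=(F_*\mathcal O/\mathcal O)^\vee$. For general $C$, the bundle $\mathcal G|_C$ has no trivial summand, and each of its direct summands $W$ satisfies*
$$\deg W\ge(\operatorname{rank}W-1)\,d/2 .$$

**Proof:** The surjection $\mathcal F\to\mathcal O$ dual to $\mathcal O\to F_*\mathcal O$ is nonzero on some global section. Hence it splits.

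Let $C$ be cut out by linear forms $x,y$, and let $C'$ be cut out by $x^2,y^2$. Then $(F_*\mathcal O_X)|_C=F_*\mathcal O_{C'}$. The ideal $J$ of $C$ in $C'$ fits into
$$0\to\mathcal O_C(-2)\to J\to\mathcal O_C(-1)^2\to0 .$$
In particular $h^0(\mathcal O_{C'})=1$. Since $F_*\mathcal O_{C'}\cong\mathcal O_C\oplus\mathcal G^\vee|_C$, we get $H^0(\mathcal G^\vee|_C)=0$. So there is no trivial summand.

Dividing $F_*\mathcal O_{C'}\to F_*\mathcal O_C$ by $\mathcal O_C$ gives
$$0\to F_*J\to\mathcal G^\vee|_C\to F_*\mathcal O_C/\mathcal O_C\to0 .$$
For a line bundle $L$ on the elliptic curve $C$, the bundle $F_*L$ has rank two and degree $\deg L$. It is semistable, because a line subbundle $A\subset F_*L$ gives a nonzero map $A^2\to L$. Thus every nonzero subsheaf of $F_*J$ has slope at most $-d/2$, and the last term of the sequence is a line bundle of degree zero.

Let $W$ have rank $a$. The sheaf $W^\vee\cap F_*J$ has rank at least $a-1$, so its degree is at most $-(a-1)d/2$. The image of $W^\vee$ in the last term has degree at most zero. Adding these gives the inequality. ∎

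**2.6) Theorem:** *In characteristic two, every instanton on $Q$, and every instanton on $V_d$ for $d\ge4$, is unobstructed.*

**Proof:** On $Q$, apply (2.3) and (2.4) with $\mathcal G=\mathcal F$. Here $C\cong\mathbf P^1$, and (2.4ii) gives $H^1(M|_C)=0$. So every quotient bundle of $M|_C$ has slope at least $-1$. Since $\mu(\mathcal E)=-3$, we have $\operatorname{Hom}(M,\mathcal E)=0$, and (2.1) applies.

On $V_d$, take $\mathcal G$ as in (2.5) and $M=M_{\mathcal G}$. Since $\operatorname{Ext}^1(\mathcal O,\mathcal E)=0$, it is again enough to show that $\operatorname{Hom}(M,\mathcal E)=0$. Suppose that there is a nonzero map, with image $I$, and choose $C$ general. Then $\mu(I|_C)\le\mu(\mathcal E)=-d$.

Decompose $\mathcal G|_C$ into indecomposable bundles $W_i$. By (1.5) and (2.4), $M|_C$ is the sum of a trivial bundle and the semistable bundles $M_{W_i}$. Let $W$ be the sum of those $W_i$ with $\mu(M_{W_i})\le-d$. The existence of the quotient $I|_C$ shows that $W\ne0$.

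Write $\operatorname{rank}W=a$ and $\deg W=a+m$, so that $m=\operatorname{rank}M_W\ge1$. The choice of $W$ and (2.5) give, respectively,
$$a+m\ge dm,\qquad 2(a+m)\ge(a-1)d .$$
Hence
$$(d-2)(d-1)m\le(d-2)a\le2m+d,$$
and so $(d-3)m\le1$. For $d\ge5$ this is a contradiction.

For $d=4$, the inequalities force $m=1$ and $a=3$. Thus $M|_C$ is the sum of a line bundle of degree $-4$ and semistable bundles of larger slope. Its quotient $I|_C$, of slope at most $-4$, must then be semistable of slope exactly $-4$. The summands of larger slope map to zero in $I|_C$, so $I$ has rank one. By (1.2c), $I^{\vee\vee}\cong\mathcal O(-1)$. This contradicts $H^0(\mathcal E(1))=0$. ∎

It remains to treat a smooth cubic $X=\{f=0\}$. The ring
$$\Lambda=k[x_0,\dots,x_4]/(x_0^2,\dots,x_4^2)$$
is the exterior algebra on the space of linear forms. Let $\bar f\in\Lambda^3$ be the class of $f$. Trivectors in five variables are dual to alternating forms, so in suitable coordinates $\bar f$ is one of
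$$0,\qquad x_0x_1x_2,\qquad x_0(x_1x_2+x_3x_4).$$
Then $f$ is this expression plus $\sum x_i^2\ell_i$, with linear forms $\ell_i$. Let $\tau_p=\sum\partial_if(p)\,x_i$ be the equation of the tangent hyperplane at $p$. Let $Z$ be the locus where $\mathcal F$ is not globally generated.

**2.7) Lemma:** *We have $Z=\{p\in X:\tau_p\bar f=0\text{ in }\Lambda\}$. At a point of $Z$, the evaluation map has rank seven and $\tau_p\in\mathfrak m^{[2]}$. If $\bar f\ne0$, then $\dim Z\le1$. If $\bar f=x_0(x_1x_2+x_3x_4)$, then $Z$ is the singular locus of the surface $X\cap\{x_0=0\}$.*

**Proof:** For the first two claims, use coordinates with $p=(1,0,0,0,0)$ and $\tau_p=x_4$. Write $f=x_0^2x_4+x_0q+c$, with $q$ and $c$ forms in $x_1,\dots,x_4$. Then $\bar f=x_0\bar q+\bar c$. The functions $x_1,x_2,x_3$ are local coordinates, and $x_4=\bar q+\bar c$ in $\mathcal O_p/\mathfrak m^{[2]}$.

If $\bar q$ is not divisible by $x_4$, then the quadratic part of $x_4$ contains a mixed monomial. As in (2.3), it follows that $p\notin Z$.

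Suppose that $\bar q$ is divisible by $x_4$, and let $\gamma$ be the coefficient of $x_1x_2x_3$ in $c$. The equation gives $x_4=\gamma x_1x_2x_3$ in $\mathcal O_p/\mathfrak m^{[2]}$. If $\gamma\ne0$, the quadric $x_0x_4$ supplies the last basis element. If $\gamma=0$, then $x_4\in\mathfrak m^{[2]}$, and the quadrics span only the first seven. This last case occurs exactly when $x_4\bar f=0$.

Now return to the normal forms. If $\bar f=x_0(x_1x_2+x_3x_4)$, the linear forms annihilating $\bar f$ are the multiples of $x_0$. So $Z$ is the stated singular locus, which is finite by (1.2d).

If $\bar f=x_0x_1x_2$, these linear forms are spanned by $x_0,x_1,x_2$, and $Z=X\cap\{\partial_3f=\partial_4f=0\}$. Both derivatives are squares of linear forms. They are independent, because by Euler's formula the five partials have no common zero in $\mathbf P^4$. So $Z$ is the intersection of $X$ with a plane, and $X$ contains no plane by (1.2c). ∎

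In what follows put $\widetilde M=M_{\mathcal F}$. The space $H^0(\mathcal F)$ is the fifteen-dimensional space of quadrics. A section of $\widetilde M(1)$ is a relation
$$\sum x_i^2q_i\equiv0\pmod f$$
with quadrics $q_i$. Its value in $H^0(\mathcal F)$ at a point $p=(p_i)$ is the quadric $\sum p_i^2q_i$.

**2.8) Theorem:** *A smooth cubic threefold in characteristic two carries, up to isomorphism, at most one obstructed instanton. Such an instanton has charge at most three.*

**Proof:** Suppose first that $\bar f=0$. By (2.7), the evaluation map of $\mathcal F$ has constant rank seven, so its cokernel is a line bundle $\mathcal O(j)$. The inclusion $\mathcal O(-j)\subset F_*\mathcal O$ gives a nonzero map $\mathcal O(-2j)\to\mathcal O$. Hence $j\ge0$, and $\operatorname{Ext}^1(\mathcal O(j),\mathcal E)=0$ by (1.4). As in (2.4i), $\operatorname{Ext}^1(\mathcal F,\mathcal E)$ embeds in $\operatorname{Hom}(\widetilde M,\mathcal E)$.

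The fibre of $\widetilde M$ at $p$ is eight-dimensional. It contains the squares of the linear forms vanishing at $p$, and the quadrics $\ell\tau_p$ for all linear forms $\ell$. These span a space of dimension $4+5-1=8$, so they span the fibre. The squares are spanned by the values of the Koszul relations among the $x_i^2$. Since $\tau_p=\sum p_i^2\ell_i$, the quadric $\ell\tau_p$ is the value of the relation $\ell f=\sum x_i^2(\ell\ell_i)$.

Thus $\widetilde M(1)$ is globally generated. As $H^0(\mathcal E(1))=0$, we get $\operatorname{Hom}(\widetilde M,\mathcal E)=0$. So every instanton is unobstructed in this case.

Now suppose that $\bar f\ne0$. By (2.5) and (2.7), $\mathcal O$ is a summand of $\mathcal F$. Moreover $\mathcal F=F_*(\mathcal O(2))\cong\mathcal F^\vee(1)$. The Krull–Schmidt theorem gives
$$\mathcal F\cong\mathcal O\oplus\mathcal O(1)\oplus\mathcal U,\qquad\mathcal U\cong\mathcal U^\vee(1).$$
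The bundle $\mathcal U$ has rank six, $c_1(\mathcal U)=3H$ and $h^0(\mathcal U)=15-1-5=9$. So $M=M_{\mathcal U}$ is a reflexive sheaf of rank three with $c_1(M)=-3H$.

Let $\mathcal E$ be an obstructed instanton. By (1.4), (2.1) and (2.4), there is a nonzero map $\varphi:M\to\mathcal E$. Let $I$ be its image.

Suppose that $I$ has rank one. Then $I^{\vee\vee}\cong\mathcal O(-j)$ with $j\ge2$, so $\mu(I)\le-6$. By (1.5) and (2.4), $\mathcal U|_C$ has an indecomposable summand $W$ of rank $a$ and degree $a+m$, with $m\ge1$ and $a+m\ge6m$. In particular $a\ge5$. Both $W$ and $W^\vee(1)$ are indecomposable summands of the rank six bundle $\mathcal U|_C$, so they are isomorphic. Then $\mu(W)=3/2$, that is, $a=2m$. This contradicts $a\ge5m$.

So $I$ has rank two. The kernel of $\varphi$ is a line bundle $\mathcal O(-j)$, and $j\ge1$ because $H^0(M)=0$. Since $c_1(I)=(j-3)H$ and $c_1(\mathcal E)=-2H$, we must have $j=1$. Therefore $I$ agrees with $\mathcal E$ in codimension one, and
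$$\mathcal E\cong(M/\mathcal O(-1))^{\vee\vee}.$$
As $H^0(\mathcal E(1))=0$, the map $\varphi$ kills every section of $M(1)$. So $h^0(M(1))=1$, and the subsheaf $\mathcal O(-1)\subset M$ depends on neither $\mathcal E$ nor $\varphi$. This proves uniqueness.

Finally, we have
$$\chi(\mathcal O(t-1))=\tfrac12(t^3+t),\qquad\chi(\mathcal E(t))=t^3+t-nt,$$
$$\chi(\mathcal U(t))=\chi(\mathcal O(2t+2))-\chi(\mathcal O(t))-\chi(\mathcal O(t+1)).$$
For $t\gg0$, it follows that
$$\tfrac32(t^3-t)=9\chi(\mathcal O(t))-\chi(\mathcal U(t))\le\chi(M(t))\le\tfrac32(t^3+t)-nt. \tag{$*$}$$
The first inequality comes from $\mathcal O^9/M\subset\mathcal U$, and the second from $M/\mathcal O(-1)\subset\mathcal E$. Hence $n\le3$. ∎

**2.9) Example:** The obstructed instanton on a general cubic.

Let
$$f=x_0(x_1x_2+x_3x_4)+\sum x_i^2\ell_i,$$
and assume that both $X$ and the surface $X\cap\{x_0=0\}$ are smooth. One such form is
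$$x_0(x_1x_2+x_3x_4)+cx_0^3+x_1^3+x_2^3+x_3^3+x_4^3,\qquad c\ne0,1.$$
The two conditions are open on the $\ell_i$, and the orbit of $x_0(x_1x_2+x_3x_4)$ is dense in $\Lambda^3$. So a general cubic has this form in suitable coordinates.

By (2.7), $Z$ is empty. With the notation of (2.8), $M$ is a bundle and $\widetilde M=M_{\mathcal O(1)}\oplus M$. Since $h^0(\mathcal F(-1))=1$, the summand $\mathcal O(1)$ of $\mathcal F$ is the image of the natural map $\mathcal O(1)\to F_*F^*\mathcal O(1)$. Its sections are the squares of linear forms. So the fibres of $M_{\mathcal O(1)}$ consist of squares.

Modulo the ten Koszul relations, the sections of $\widetilde M(1)$ correspond to the linear forms $\ell$ with $\ell\bar f=0$. The Koszul relations are sections of $M_{\mathcal O(1)}(1)$. Hence $H^0(M(1))$ is spanned by the component $s$ of the relation given by $x_0f$. The value of this relation at $p$ is
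$$p_0^2(x_1x_2+x_3x_4)+x_0\sum p_i^2\ell_i .$$
If $s(p)=0$, this quadric is a square. Then $p_0=0$ and $\sum p_i^2\ell_i$ is a multiple of $x_0$. It follows that $\tau_p=(p_1p_2+p_3p_4)x_0+\sum p_i^2\ell_i$ is a multiple of $x_0$, contrary to the smoothness of the surface.

So $s$ vanishes nowhere, and it defines a rank two bundle $\mathcal E_0$ by
$$0\to\mathcal O(-1)\xrightarrow{\ s\ }M\to\mathcal E_0\to0 .$$
We have $\det\mathcal E_0=\mathcal O(-2)$ and $H^0(\mathcal E_0(1))=0$. The evaluation sequence of $\mathcal U$ gives $H^1(M)=0$, hence $H^1(\mathcal E_0)=0$. Thus $\mathcal E_0$ is a stable instanton. Both inequalities in $(*)$ are equalities for it, so its charge is three.

By (1.4), (2.1) and (2.4i),
$$H^2(\mathcal End\,\mathcal E_0)^*\cong\operatorname{Hom}(M,\mathcal E_0)=\operatorname{Hom}(\mathcal E_0,\mathcal E_0)=k .$$
By (1.3), the moduli scheme has dimension at least nine at $\mathcal E_0$, and its tangent space there has dimension ten. By (2.8), it is smooth of dimension nine at every other instanton of charge three. So it has dimension nine at $\mathcal E_0$, which is an isolated singular point. ∎

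**2.10) Corollary:** *In characteristic two, the moduli scheme of stable instantons of charge $n$, when non-empty, is smooth of pure dimension $6n-6$ on $Q$, and smooth of pure dimension $4n-3$ on $V_d$ for $d\ge4$. On any smooth cubic it is smooth of pure dimension $4n-3$ for $n\ge4$. On a general cubic it is smooth for $n\ne3$, and has exactly one singular point for $n=3$.*

**Proof:** Combine (1.3), (2.6), (2.8) and (2.9). ∎

## §3

Let $R$ be a complete discrete valuation ring of characteristic zero whose residue field $k$ is algebraically closed of characteristic two. Let $\mathcal X$ be a smooth polarized projective scheme over $R$ whose special fibre $X$ is one of the threefolds in (2.2), (2.6) or (2.8). Each of those threefolds has such a lift, obtained from its fan or by lifting its equations.

**3.1) Theorem:** *Let $\mathcal E$ be a stable instanton on $X$. If $X$ is a cubic, assume that $\mathcal E$ is not the possible exception of (2.8).*

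*1) $\mathcal E$ extends to a vector bundle on $\mathcal X$.*

*2) The geometric generic fibre of every such extension is an unobstructed stable instanton.*

**Proof:** The obstructions to lifting $\mathcal E$ through the successive thickenings of $X$ in $\mathcal X$ lie in $H^2(\mathcal End\,\mathcal E)$, which is zero by §2. Grothendieck's existence theorem algebraizes the resulting formal bundle. This proves (1).

Since $H^1(\mathcal O_X)=0$, the restriction $\operatorname{Pic}\mathcal X\to\operatorname{Pic}X$ is injective. So any extension of $\mathcal E$ has determinant $\omega_{\mathcal X/R}$. Geometric stability is an open condition. By semicontinuity, the vanishing of $H^1(\mathcal E)$ and of $H^2(\mathcal End\,\mathcal E)$ passes to the generic fibre. This proves (2). ∎

**3.2) Remarks:** Consider a component of the instanton moduli scheme of the geometric generic fibre of $\mathcal X$. If it contains one bundle with a reduction as in (3.1), then it is generically smooth of the expected dimension. The theorem says nothing about bundles without such a reduction, so it does not prove smoothness of the whole moduli scheme in characteristic zero. In characteristic two, we have not treated the del Pezzo threefolds of degree one and two, nor the Fano threefolds of index one outside (2.2).
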